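\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\numberwithin{equation}{section}

\title{Pairs in discrete lattice orbits by a single unfolding}
\author{Claude}
\date{Autonomous unpublished manuscript}

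\begin{document}
\maketitle

\begin{abstract}
Burrin and Fairchild computed the mean value over $\SL_2(\R)/\G$ of the sums
\[
\sum_{\bx\in\Lambda_1}\sum_{\by\in\Lambda_2} f(g\bx,g\by),
\]
where $\Lambda_1,\Lambda_2$ are discrete planar orbits of a lattice $\G$. We give a short proof of their theorem, including the value of the constant and the boundedness of the sums. It rests on one unfolding identity and assumes only the basic facts on Haar measure and fundamental domains. The proof applies to all nonnegative Borel functions and to all higher moments.
\end{abstract}

\section{Introduction}

Let $\G$ be a nonuniform lattice in $G=\SL_2(\R)$ with $-I\in\G$, and let $\mu$ be the invariant probability measure on $G/\G$. The discrete orbits of $\G$ in $\R^2\setminus\{\bo\}$ generalize the set of primitive integer vectors, which is an orbit of $\SL_2(\Z)$. They also occur in flat geometry. A translation surface $M$ is called a Veech surface when its Veech group $\G_M$ is a lattice. In that case the set $S_M$ of holonomy vectors of saddle connections consists of finitely many discrete $\G_M$-orbits, and each of its vectors is fixed by a parabolic element of $\G_M$ \cite{Veech89}.

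The average distribution of a discrete orbit $\Lambda$ is described by Veech's extension \cite{Veech98} of Siegel's mean value theorem \cite{Siegel}. There is a constant $c_\Lambda$ such that
\begin{equation}\label{veech}
\int_{G/\G}\sum_{\bx\in\Lambda}h(g\bx)\,d\mu(g)=c_\Lambda\int_{\R^2}h(\bx)\,d\bx
\end{equation}
for all bounded Borel functions $h$ of compact support. The main theorem of Burrin and Fairchild \cite{BF} is the corresponding formula for pairs of vectors. It underlies their counting results for $S_M$, as well as Chaika's theorem, in the appendix to their paper, on the disjointness of translation flows.

The purpose of this paper is to give a simpler proof of that formula. We state it in Section~\ref{sec:MVT}, after recording what the same argument gives for Veech surfaces.

\subsection{An application to higher moments}

Let $M$ be a Veech surface and let $\G$ be generated by $\G_M$ and $-I$. Then $\G$ acts diagonally on $S_M^k$. Choose one representative $X=(\bv_1,\dots,\bv_k)$ from each orbit. Let $\mathcal{X}_2$ be the set of representatives that span the plane and $\mathcal{X}_1$ the set of remaining ones. For $X\in\mathcal{X}_1$ write $\bv_j=\lambda_j\bv_1$. Let $dg$ be the Haar measure for which $\G$ has covolume $1$.

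\begin{thm}\label{thm:higher}
For every $k\geq1$ and every Borel function $f:(\R^2)^k\to[0,\infty]$,
\[
\int_{G/\G}\sum_{X\in S_M^k}f(gX)\,d\mu(g)
=\sum_{X\in\mathcal{X}_2}\int_G f(gX)\,dg
+\sum_{X\in\mathcal{X}_1}c_{\G\bv_1}\int_{\R^2}f(\bx,\lambda_2\bx,\dots,\lambda_k\bx)\,d\bx.
\]
Both sides are finite if $f$ is bounded and compactly supported.
\end{thm}

For Hecke triangle groups, higher moment formulas are due to Fairchild \cite{Fai}.

\subsection{The mean value formula for pairs}\label{sec:MVT}

Let $V$ be the hyperbolic area of $\G\backslash\h^2$ and set $c_\G=\frac{2}{\pi V}$. Following \cite{BF}, we call a discrete orbit $\Lambda$ \textbf{scaled} if \eqref{veech} holds with $c_\Lambda=c_\G$. Given two such orbits and a function $f$ on $\R^2\times\R^2$, put
\[
\Theta_f(g)=\sum_{\bx\in\Lambda_1}\sum_{\by\in\Lambda_2}f(g\bx,g\by)\qquad(g\in G/\G).
\]
The determinant $\bx\wedge\by=\det(\bx\mid\by)$ is constant on each $\G$-orbit in $\Lambda_1\times\Lambda_2$. We write $\cN$ for the set of its values and $\varphi(c)$ for the number of orbits on which it equals $c$. Let $\delta_{\Lambda_1,\Lambda_2}$ be $1$ or $0$ according as $\Lambda_1$ and $\Lambda_2$ are homothetic or not. For $\bx=(x_1,x_2)^T\neq\bo$ let $\bx^*=\|\bx\|^{-2}(-x_2,x_1)^T$, so that $\bx\wedge\bx^*=1$.

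\begin{thm}\label{thm:main}
Let $\Lambda_1,\Lambda_2$ be scaled discrete $\G$-orbits. If $f$ is a bounded Borel function of compact support on $\R^2\times\R^2$, then $\Theta_f$ is bounded and
\begin{equation}\label{main}
\begin{split}
\int_{G/\G}\Theta_f\,d\mu
&=c_\G\sum_{c\in\cN\setminus\{0\}}\frac{\varphi(c)}{|c|}\int_\R\int_{\R^2}f(\bx,t\bx+c\bx^*)\,d\bx\,dt\\
&\qquad+\delta_{\Lambda_1,\Lambda_2}\,c_\G\int_{\R^2}\bigl(f(\bx,\bx)+f(\bx,-\bx)\bigr)\,d\bx.
\end{split}
\end{equation}
The same identity holds in $[0,\infty]$ for every nonnegative Borel function $f$.
\end{thm}

For bounded semicontinuous $f$ of compact support this is \cite[Theorem 1.8]{BF}. Another choice of $\bx^*$ with $\bx\wedge\bx^*=1$ only translates $t$, and gives the same integrals.

A change of variables yields the version of the formula in which one also averages over dilations. Set $\Phi(s)=s\sum_{c\in\cN,\,c\geq s}\varphi(c)c^{-3}$ for $s>0$, and $\Phi(0)=0$.

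\begin{coro}\label{coro:cone}
For $\Lambda_1,\Lambda_2$ and $f$ as in Theorem~\ref{thm:main},
\begin{align*}
\int_0^1\nu^2\int_{G/\G}\Theta_f(\nu^{1/2}g)\,d\mu(g)\,d\nu
&=c_\G\iint_{\R^2\times\R^2}\Phi(|\bx\wedge\by|)f(\bx,\by)\,d\bx\,d\by\\
&\qquad+\frac{\delta_{\Lambda_1,\Lambda_2}\,c_\G}{2}\int_{\R^2}\bigl(f(\bx,\bx)+f(\bx,-\bx)\bigr)\,d\bx.
\end{align*}
\end{coro}

This is the cone formula \cite[Theorem 8.3]{BF}.\footnote{Numbering refers to the arXiv version of \cite{BF}. Its introduction announces this formula as Theorem 1.8$'$ without the weight $\nu^2$ and the factor $\frac12$. We follow Theorem 8.3, since without the weight the collinear term diverges.} The spectral estimate for $\Phi(s)-c_\G$ in \cite[Theorem 1.9]{BF} is a separate result, which we neither use nor reprove.

\subsection{Discussion of the proof and structure of the paper}

The proof in \cite{BF} follows the method of \cite{Veech98,Fai}. The boundedness of $\Theta_f$ is deduced from \cite[Lemma 16.10]{Veech98}. The Riesz representation theorem and monotone approximation then express the left side of \eqref{main} through an unknown $G$-invariant measure on $\R^2\times\R^2$. This measure is decomposed along $G$-orbits, and test functions determine the coefficients. The collinear terms require \eqref{veech}, whose constant is read off from the counting theorem of \cite{BNRW} and thus from the theory of Eisenstein series. The other terms are found by listing double coset representatives and, finally, by unfolding.

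Our observation is that the last of these steps can replace all the others. We split the countable set $\Lambda_1\times\Lambda_2$ into $\G$-orbits and apply one unfolding identity (Lemma~\ref{lm:unfold}) to each. An orbit of independent pairs is a copy of $\G$, so its contribution is immediate and no list of representatives is needed. The same identity with a cutoff proves \eqref{veech} with its constant (Section~\ref{sec:Veech}). It also shows that the stabilizer of any vector $\bv$ in a scaled orbit is generated by the shear
\[
\by\mapsto\by+(\bv\wedge\by)\bv.
\]
This shear determines the collinear pairs and forces $\Theta_f$ to be bounded (Section~\ref{sec:det}). The results stated above are then proved in Section~\ref{sec:pairs}. We use no representation theorem, classification of invariant measures, approximation argument or counting asymptotic, and no result of \cite{BF} or \cite{Veech98}.

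The individual ingredients are classical. Unfolding as a route to mean value theorems goes back to Siegel \cite{Siegel} and Weil \cite{Weil}, and Proposition~\ref{prop:Veech} is the usual unfolding of an incomplete Eisenstein series. Schmidt \cite{Schmidt} sorted pairs of primitive integer vectors by determinant and orbit, and the average over dilations is also his. Lemma~\ref{lm:det}(2) is the analogue for orbits of the fact that Veech surfaces have no small virtual triangles; see Vorobets \cite{Vor} and Smillie and Weiss \cite{SW}. Corollary~\ref{coro:bound} follows from it by the spacing argument familiar from Farey fractions.

The closest earlier direct proof that we know is that of Kleinbock and Yu \cite[Theorem 2.1]{KlY}, for $\G=\SL_2(\Z)$ and $f=\one_{S\times S}$. They unfold in the first vector, average the second over a closed horocycle, and reassemble the result by residue classes. They too appeal to \cite[Lemma 16.10]{Veech98}. We use the same coordinates on $G$, but need neither the horocycle computation nor that lemma. For a spectral form of the second moment, see Kelmer and Yu \cite{KeY}. Orbit counts like $\varphi(c)$ also appear in the recent pointwise asymptotics of Gottlieb Fenves \cite{GF} for pairs of saddle connections.

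\section{Basic definitions}\label{sec:def}

\subsection{Notation}

We write $\be_1,\be_2$ for the standard basis of $\R^2$, $B_R$ for the closed disk of radius $R$ about the origin, and $n_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. Sums and integrals of nonnegative functions are interchanged by Tonelli's theorem, with the convention $0\cdot\infty=0$.

Each element of $G$ has a unique expression
\[
[\bx,t]=(\bx\mid t\bx+\bx^*),\qquad \bx\in\R^2\setminus\{\bo\},\ t\in\R,
\]
and we have $[\bx,t]\,n_s=[\bx,t+s]$.

\subsection{Unfolding}

We take two standard facts for granted (see \cite[Chapter I]{Rag}). A left Haar measure on $G$ is also right invariant. Its restriction to a fundamental domain for the right action of $\G$ projects to a multiple of $\mu$.

\begin{lm}\label{lm:unfold}
For every $\sigma\in G$ and every Borel function $F:G\to[0,\infty]$,
\[
\int_{G/\G}\sum_{\g\in\G}F(g\g\sigma)\,d\mu(g)=c_\G\int_\R\int_{\R^2}F([\bx,t])\,d\bx\,dt.
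\]
\end{lm}

\begin{proof}
Fix $g\in G$. Since $g\bx\wedge g(\bx^*)=1$, we have $g(\bx^*)=(g\bx)^*+s(\bx)\,g\bx$ for a continuous function $s$. Hence $g[\bx,t]=[g\bx,t+s(\bx)]$, and so $d\eta=d\bx\,dt$ is a Haar measure on $G$.

To find the covolume of $\G$, write $\bx=r(\cos\theta,\sin\theta)^T$. Then $g=[\bx,t]$ equals $k_\theta\,\mathrm{diag}(r,r^{-1})\,n_t$, where $k_\theta$ is the rotation by $\theta$, and therefore
\[
z:=g^{-1}.i=-t+ir^{-2}\in\h^2.
\]
The hyperbolic area element at $z$ is $2r\,dr\,dt$, so $d\eta=\frac12\,d\theta\,d\mathrm{area}(z)$. Replacing $g$ by $g\g$ moves $z$ to $\g^{-1}.z$, while replacing $g$ by $-g$ fixes $z$ and adds $\pi$ to $\theta$. Thus, if $D\subset\h^2$ is a fundamental domain for $\G$, the translates $\cF\g$ of
\[
\cF=\{g: z\in D,\ 0\leq\theta<\pi\}
\]
tile $G$ up to a null set. Since $\eta(\cF)=\pi V/2=1/c_\G$, the left side of the asserted identity is
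\[
c_\G\sum_{\g\in\G}\int_\cF F(g\g\sigma)\,d\eta(g)=c_\G\int_G F(g\sigma)\,d\eta(g)=c_\G\int_G F\,d\eta.\qedhere
\]
\end{proof}

\subsection{Widths}

Let $\bv\neq\bo$ and choose $\sigma\in G$ with $\sigma\be_1=\bv$. The stabilizer of $\bv$ in $G$ consists of the shears $u_\bv(s)=\sigma n_s\sigma^{-1}$, $s\in\R$. Explicitly,
\begin{equation}\label{shear}
u_\bv(s)\,\by=\by+s\,(\bv\wedge\by)\,\bv.
\end{equation}
As $\G$ is discrete, the group $P_\bv=\{s\in\R:u_\bv(s)\in\G\}$ is either $\omega\Z$ with $\omega>0$, or trivial, in which case we put $\omega=\infty$. We call $\omega=\omega(\bv)$ the \textbf{width} of $\bv$. For $\lambda\neq0$ we have $u_{\lambda\bv}(s)=u_\bv(\lambda^2s)$, and hence
\begin{equation}\label{scaling}
\omega(\lambda\bv)=\lambda^{-2}\omega(\bv).
\end{equation}

\section{Veech's mean value theorem}\label{sec:Veech}

\begin{prop}\label{prop:Veech}
For every $\bv\neq\bo$ and every Borel function $h:\R^2\to[0,\infty]$,
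\[
\int_{G/\G}\sum_{\bx\in\G\bv}h(g\bx)\,d\mu(g)=\omega(\bv)\,c_\G\int_{\R^2}h(\bx)\,d\bx.
\]
In particular, a discrete orbit is scaled if and only if one, and then each, of its vectors has width~$1$.
\end{prop}

\begin{proof}
Let $J=[0,\omega(\bv))$ if the width is finite and $J=\R$ otherwise, so that $J$ meets each coset of $P_\bv$ exactly once. Choose $\sigma$ with $\sigma\be_1=\bv$, and define $F([\bx,t])=h(\bx)\one_J(t)$.

Fix $g\in G$ and $\bx=\g_0\bv\in\G\bv$. The matrices $g\g\sigma$ with $\g\in\G$ and $\g\bv=\bx$ are the matrices $g\g_0\sigma n_s$ with $s\in P_\bv$. All of them have first column $g\bx$, and exactly one has its $t$-coordinate in $J$. Therefore $\sum_{\g\in\G}F(g\g\sigma)=\sum_{\bx\in\G\bv}h(g\bx)$, and Lemma~\ref{lm:unfold} gives the formula.
\end{proof}

\begin{rmk}
In the body of \cite{BF}, scaled orbits are introduced as the orbits $\G\sigma\be_1$ where $\sigma$ conjugates $\{\pm n_k:k\in\Z\}$ onto the stabilizer of a cusp. Such a vector $\sigma\be_1$ has width $1$, so that definition is covered as well.
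\end{rmk}

\section{Admissible determinants}\label{sec:det}

\begin{lm}\label{lm:det}
Let $\Lambda,\Lambda_1,\Lambda_2$ be scaled discrete $\G$-orbits.
\begin{enumerate}
\item[(1)] If $\bx\in\Lambda_1$ and $\by\in\Lambda_2$ satisfy $\bx\wedge\by=0$, then $\by=\pm\bx$ and $\Lambda_1=\Lambda_2$.
\item[(2)] There is $\eps>0$ such that $|\bx\wedge\by|\geq\eps$ for all linearly independent $\bx,\by\in\Lambda$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Write $\by=\lambda\bx$. Both vectors have width $1$, so $\lambda=\pm1$ by \eqref{scaling}. As $-I\in\G$, the two orbits coincide.

(2) Fix $\bv\in\Lambda$. Since $\G$ is transitive on $\Lambda$ and preserves determinants, it suffices to treat $\bx=\bv$. By discreteness there is $\eps>0$ such that $\bv$ is the only point $a\bv+c\bv^*$ of $\Lambda$ with $|a-1|<\eps$ and $|c|<\eps$. Now let $\by=a\bv+c\bv^*$ be any point of $\Lambda$ with $c=\bv\wedge\by\neq0$. As $\bv$ has width $1$, the orbit $\Lambda$ contains
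\[
u_\bv(k)\,\by=(a+kc)\bv+c\bv^*\neq\bv
\]
for every $k\in\Z$. Choosing $k$ with $|a+kc-1|\leq|c|$ shows that $|c|\geq\eps$.
\end{proof}

\begin{coro}\label{coro:bound}
With $\Lambda$ and $\eps$ as above, $|g\Lambda\cap B_R|\leq2+2\pi R^2/\eps$ for all $g\in G$ and $R>0$.
\end{coro}

\begin{proof}
By Lemma~\ref{lm:det}(1), a line through the origin contains at most two points of $g\Lambda$. Suppose that $n\geq2$ such lines meet $g\Lambda\cap B_R$. Two of them form an angle of at most $\pi/n$. Since $g$ preserves determinants, Lemma~\ref{lm:det}(2) gives $\eps\leq R^2\sin(\pi/n)\leq\pi R^2/n$, that is, $n\leq\pi R^2/\eps$.
\end{proof}

\begin{rmk}\label{rmk:finite}
Fix $\bv\in\Lambda_1$. By the same shearing, each $\G$-orbit in $\Lambda_1\times\Lambda_2$ of determinant $c\neq0$ contains a pair $(\bv,a\bv+c\bv^*)$ with $|a|\leq|c|$. Corollary~\ref{coro:bound} thus gives $\sum_{0<|c|\leq T}\varphi(c)=O(1+T^2)$. In particular each $\varphi(c)$ is finite, $\sum_{c\neq0}\varphi(c)|c|^{-3}$ converges, and $\Phi$ is locally bounded.
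\end{rmk}

\section{Mean value formulas for pairs}\label{sec:pairs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $f\geq0$ be a Borel function. We split the sum defining $\Theta_f$ according to the $\G$-orbits in $\Lambda_1\times\Lambda_2$ and integrate term by term.

Consider the orbit of a pair $(\bv,\bw)$ with $c=\bv\wedge\bw\neq0$. Only the identity matrix fixes two independent vectors, so $\g\mapsto(\g\bv,\g\bw)$ is a bijection from $\G$ onto this orbit. Lemma~\ref{lm:unfold}, with $\sigma=(\bv\mid c^{-1}\bw)\in G$ and $F(g)=f(g\be_1,c\,g\be_2)$, gives
\begin{align*}
\int_{G/\G}\sum_{\g\in\G}f(g\g\bv,g\g\bw)\,d\mu(g)
&=c_\G\int_\R\int_{\R^2}f(\bx,ct\bx+c\bx^*)\,d\bx\,dt\\
&=\frac{c_\G}{|c|}\int_\R\int_{\R^2}f(\bx,t\bx+c\bx^*)\,d\bx\,dt.
\end{align*}
There are $\varphi(c)$ orbits of determinant $c$, so the independent pairs contribute the first term of \eqref{main}.

By Lemma~\ref{lm:det}(1), there are no collinear pairs if $\delta_{\Lambda_1,\Lambda_2}=0$. If $\delta_{\Lambda_1,\Lambda_2}=1$, the same lemma shows that $\Lambda_1=\Lambda_2$ and that the collinear pairs are exactly the pairs $(\bx,\pm\bx)$ with $\bx\in\Lambda_1$. By Proposition~\ref{prop:Veech} with $h(\bx)=f(\bx,\bx)+f(\bx,-\bx)$, they contribute the second term. This proves \eqref{main} for $f\geq0$.

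Now let $f$ be a bounded Borel function supported in $B_R\times B_R$. Then
\[
|\Theta_f(g)|\leq\Theta_{|f|}(g)\leq\sup|f|\cdot|g\Lambda_1\cap B_R|\cdot|g\Lambda_2\cap B_R|,
\]
which is bounded independently of $g$ by Corollary~\ref{coro:bound}. Both sides of \eqref{main} are therefore finite for $|f|$, and the formula for $f$ follows by linearity.
\end{proof}

It remains to prove the two other statements of the introduction.

\begin{proof}[Proof of Corollary~\ref{coro:cone}]
By Remark~\ref{rmk:finite} the right side is finite for bounded $f$ of compact support, so we may assume $f\geq0$. Put
\[
L(s)=\int_\R\int_{\R^2}f(\bx,t\bx+s\bx^*)\,d\bx\,dt,\qquad
E=\delta_{\Lambda_1,\Lambda_2}\int_{\R^2}\bigl(f(\bx,\bx)+f(\bx,-\bx)\bigr)\,d\bx.
\]
Apply \eqref{main} to $f(\nu^{1/2}\bx,\nu^{1/2}\by)$ and take $\nu^{1/2}\bx$ as the new variable. Since $\nu^{1/2}\bx^*=\nu\,(\nu^{1/2}\bx)^*$, we obtain
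\[
\nu^2\int_{G/\G}\Theta_f(\nu^{1/2}g)\,d\mu(g)=c_\G\sum_{c\in\cN\setminus\{0\}}\frac{\varphi(c)}{|c|}\,\nu L(\nu c)+c_\G\,\nu E.
\]
Integrate over $0<\nu\leq1$. The last term gives $c_\G E/2$. The map $(\bx,\by)\mapsto(\bx,-\by)$ shows that $\varphi(-c)=\varphi(c)$, so with $s=\nu c$ the other terms give
\[
c_\G\sum_{c\in\cN,\,c>0}\frac{\varphi(c)}{c^3}\int_{-c}^{c}|s|\,L(s)\,ds=c_\G\int_\R\Phi(|s|)L(s)\,ds.
\]
For fixed $\bx$, the substitution $\by=t\bx+s\bx^*$ has $d\by=dt\,ds$ and $s=\bx\wedge\by$. The last integral is thus $\iint\Phi(|\bx\wedge\by|)f(\bx,\by)\,d\bx\,d\by$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Split $S_M^k$ into $\G$-orbits. A tuple $X\in\mathcal{X}_2$ has trivial stabilizer. By Lemma~\ref{lm:unfold} with $\sigma=I$ and $F(g)=f(gX)$, its orbit contributes $\int_Gf(gX)\,dg$, because $dg=c_\G\,d\eta$. The orbit of $X\in\mathcal{X}_1$ is parametrized by its first entry, which runs through $\G\bv_1$. Its contribution is given by Proposition~\ref{prop:Veech} with $h(\bx)=f(\bx,\lambda_2\bx,\dots,\lambda_k\bx)$, the constant being $c_{\G\bv_1}=\omega(\bv_1)c_\G$.

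By the result of \cite{Veech89} recalled in the introduction, $S_M$ is a finite union of discrete orbits $\G\bv$ with $\omega(\bv)<\infty$. By \eqref{scaling}, each orbit $\omega(\bv)^{1/2}\,\G\bv$ is scaled. Corollary~\ref{coro:bound} then bounds $|gS_M\cap B_R|$ uniformly in $g$, which proves the last assertion.
\end{proof}

\end{document}
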